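\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Cantor and band spectra of magnetic quantum graphs from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\"uning, Geyler and Pankrashkin determined the spectrum of the square graph
lattice in a magnetic field. Besides Dirichlet eigenvalues of infinite
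multiplicity, it contains absolutely continuous bands if the flux is rational
and Cantor sets if it is irrational. We give a short proof of their theorem in
its full generality. An integration by parts and a Cauchy integral show that
taking vertex values intertwines an entire function of the Hamiltonian with the
discrete magnetic Laplacian. This relation controls the spectrum and the
spectral type at the same time. No extension theory, Hill theory, or Bloch
theory on the metric graph is needed. As in the original proof, the Cantor and
zero measure theorems for the almost Mathieu operator are quoted.
\end{abstract}

\section*{Introduction}

The energy spectrum of an electron on a planar lattice in a magnetic field is
governed by the arithmetic of the flux $\theta$ through one cell. In the
tight-binding model, rational values of $\theta$ produce finitely many bands,
which together form the Hofstadter butterfly~\cite{hof}. For irrational $\theta$
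the spectrum is a Cantor set, by the solution of the Ten Martini
problem~\cite{AJ}; a new proof for a wider class of operators has appeared
in~\cite{GJY}. In the isotropic case this set has measure zero~\cite{last,AK}.

In a quantum network the electron moves along the edges of the lattice instead
of hopping between its nodes. That the Schr\"odinger equation on a network can be
turned into a difference equation has long been known~\cite{alx,vB,exdual}, and
for the free Laplacian on infinite graphs the two spectra were compared by
Cattaneo~\cite{cat}. Br\"uning, Geyler and Pankrashkin~\cite{BGP} gave the
complete picture for the magnetic square lattice with an $L^2$ potential on the
edges and $\delta$-type coupling at the nodes. Their proof constructs a boundary
triple and applies the Krein resolvent formula. It also uses the theory of the
Kronig--Penney discriminant, Bloch theory on the metric graph, a norm estimate
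from~\cite{BZ}, and separate constructions at the Dirichlet eigenvalues for
rational and irrational flux.

The reduction was shortened and extended to general equilateral graphs by
Pan\-krash\-kin~\cite{P06}, again through boundary triples. The correspondence of
the absolutely continuous and singular continuous spectra was obtained
in~\cite{BGP08}. It was strengthened to a unitary equivalence
in~\cite{P12} by Stieltjes inversion for operator-valued Herglotz functions and
Naimark's dilation theorem, and the unitary map was identified in~\cite{P13}.
The treatment of the hexagonal lattice by Becker, Han and
Jitomirskaya~\cite{BHJ} also rests on Krein's theory. Elementary comparisons of
Bloch fibres, such as the recent one in~\cite{EP}, require a rational flux.

Below we prove the theorem of~\cite{BGP} without this apparatus. Let $\Lambda$
be the network Hamiltonian, $M$ the discrete magnetic Laplacian, and $\Gamma$
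the map which assigns to a function its vertex values. Green's formula gives
\[
F(z)(\Lambda-z)=\big(\eta(z)-M\big)\Gamma
\]
with an entire scalar function $\eta$ and an entire operator function $F$. We
treat this identity as one treats the adjugate identity in the proof of the
Cayley--Hamilton theorem, and get $\Gamma\eta(\Lambda)=M\Gamma$ on bounded
spectral subspaces. Sets which carry no spectral measure of $M$ then pull back,
away from the Dirichlet eigenvalues, to sets which carry none of $\Lambda$. This
one fact locates the spectrum, excludes further eigenvalues, and proves absolute
continuity. The open mapping theorem takes the place of the theory of the
discriminant, and the Dirichlet eigenvalues are handled for all fluxes at once
by counting edges and vertices.

Apart from textbook material we use only the two theorems on the almost Mathieu
operator stated in proposition~\ref{prop-amo}. They are external inputs
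in~\cite{BGP} as well.

\section{The lattice Hamiltonian in vector form}\label{sec-model}

At each node $(m,n)\in\ZZ^2$ of the square lattice two edges start, one to the
right ($r$) and one upwards ($u$). Every edge is a copy of $[0,l]$. Fix a
real-valued $V\in L^2[0,l]$ and real numbers $\theta$, $\alpha$ and $\beta\ne0$:
the flux, the coupling constant and the anisotropy. The theorem of~\cite{BGP}
concerns the magnetic Hamiltonian in the gauge where the field enters only the
vertex conditions. This operator $\Lambda$ acts as $\phi\mapsto-\phi''+V\phi$ on
the functions $\phi=(\phi_{m,n,r},\phi_{m,n,u})\in\bigoplus H^2[0,l]$ such that,
at every node,
\begin{gather*}
\phi_{m,n,r}(0)=\beta^{-1}\phi_{m,n,u}(0)=e^{-i\pi n\theta}\phi_{m-1,n,r}(l)
=\beta^{-1}e^{i\pi m\theta}\phi_{m,n-1,u}(l)=:g_{m,n},\\
\phi'_{m,n,r}(0)+\beta\phi'_{m,n,u}(0)-e^{-i\pi n\theta}\phi'_{m-1,n,r}(l)
-\beta e^{i\pi m\theta}\phi'_{m,n-1,u}(l)=\alpha g_{m,n}.
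\end{gather*}

It is convenient to drop the indices. Put $\GG=\ell^2(\ZZ^2)$ and regard $\phi$
as an element of $\HH=L^2([0,l];\GG\oplus\GG)$. The unitary operators
\begin{equation}\label{eq-XY}
(Xg)_{m,n}=e^{i\pi n\theta}g_{m+1,n},\qquad
(Yg)_{m,n}=e^{-i\pi m\theta}g_{m,n+1}
\end{equation}
satisfy $YX=e^{2\pi i\theta}XY$. With $J_0g=(g,\beta g)$ and
$J_1g=(Xg,\beta Yg)$, the vertex conditions become
\begin{subequations}\label{eq-bc}
\begin{gather}
\phi(0)=J_0g,\quad \phi(l)=J_1g\quad\text{for some } g=:\Gamma\phi\in\GG,
\label{eq-bc1}\\
J_0^*\phi'(0)-J_1^*\phi'(l)=\alpha g.\label{eq-bc2}
\end{gather}
\end{subequations}
Writing $\rho=1+\beta^2$, we have
\begin{equation}\label{eq-JJ}
J_0^*J_0=J_1^*J_1=\rho,\qquad
J_0^*J_1+J_1^*J_0=X+X^*+\beta^2(Y+Y^*)=:M.
\end{equation}
The operator $M=M(\theta,\beta)$ is the discrete magnetic Laplacian. It is
self-adjoint, and $\|M\|\le2\rho$.

The form $\int_0^l(\|\phi'\|^2+V\|\phi\|^2)\,dt+\alpha\|\Gamma\phi\|^2$, defined
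on the $H^1$ functions with~\eqref{eq-bc1}, is closed and bounded below by the
Sobolev inequality
$\sup_t\|\phi(t)\|^2\le\varepsilon\|\phi'\|_\HH^2+C_\varepsilon\|\phi\|_\HH^2$.
Integration by parts shows that its operator is $\Lambda$. Thus $\Lambda$ is
self-adjoint, and $\Gamma$ is bounded in the graph norm of $\Lambda$. The
spectral projections of a self-adjoint operator $T$ will be denoted by
$E_T(\cdot)$.

The first property of $\Lambda$ comes, as in~\cite{BGP}, from the magnetic
translations~\cite{zak}.

\begin{prop}\label{prop-mult}
For irrational $\theta$ the spectrum of $\Lambda$ is infinitely degenerate, that
is, the spectral multiplicity is infinite almost everywhere with respect to
$E_\Lambda$.
\end{prop}

\begin{proof}
Define $\tilde X,\tilde Y$ by~\eqref{eq-XY} with $-\theta$ in place of $\theta$.
Each of them commutes with both $X$ and $Y$. Applied to the two components of
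$\phi(t)$, they therefore preserve~\eqref{eq-bc} and give unitary operators
commuting with $\Lambda$. Suppose that on a non-zero spectral subspace $\Lambda$
is equivalent to multiplication by the variable in $L^2(\RR,\nu;\CC^d)$ with
$d<\infty$. There $\tilde X$ and $\tilde Y$ act as multiplications by unitary
$d\times d$ matrix functions \cite[Chapter~7]{BS}. Taking determinants in
$\tilde X\tilde Y=e^{2\pi i\theta}\tilde Y\tilde X$ gives $d\theta\in\ZZ$, a
contradiction.
\end{proof}

\section{Solutions on the edges}

Let $D=-d^2/dt^2+V$ be the Dirichlet operator on $[0,l]$, and let
$\Sigma_0=\spec D=\{\mu_0<\mu_1<\dots\}$. The direct sum $\Lambda_0$ of the copies
of $D$ over all edges also has spectrum $\Sigma_0$. For $z\in\CC$ let
$u_1(t;z)$, $u_2(t;z)$ solve
\begin{equation}\label{eq-ode}
-w''+Vw=zw
\end{equation}
with $u_1(0)=u_2'(0)=0$ and $u_1'(0)=u_2(0)=1$. They are entire functions of $z$
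with values in $C^1[0,l]$, and $u_1'u_2-u_1u_2'=1$. The zeros of $u_1(l;z)$ are
the points $\mu_k$, and by Sturm's theorem $u_1(\cdot\,;\mu_k)$ changes sign
exactly $k$ times in $(0,l)$; see \cite[Chapters~1 and~2]{PT}. Set
\[
\eta(z)=\rho\big(u_1'(l;z)+u_2(l;z)\big)+\alpha u_1(l;z).
\]
This entire function is real on $\RR$. As observed in~\cite{BGP}, $\eta/\rho$ is
the discriminant of a Kronig--Penney Hamiltonian, but we will not use this.

\begin{prop}\label{prop-dir}
For every $k\ge0$ and every $\theta$:
\begin{enumerate}
\item[(A)] $(-1)^{k+1}\eta(\mu_k)\ge2\rho$. In particular, $\eta$ is not constant.
\item[(B)] $\mu_k$ is an eigenvalue of $\Lambda$ of infinite multiplicity.
\end{enumerate}
\end{prop}

\begin{proof}
(A) The number $\sigma=u_1'(l;\mu_k)$ has the sign $(-1)^{k+1}$ by Sturm's
theorem. The Wronskian gives $u_2(l;\mu_k)=1/\sigma$, so
$\eta(\mu_k)=\rho(\sigma+1/\sigma)$.

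(B) Two adjacent cells have seven edges and six vertices. Let $\phi$ be a
multiple of $u_1(\cdot\,;\mu_k)$ on each of these edges and zero elsewhere. Then
\eqref{eq-bc1} holds with $g=0$, and \eqref{eq-bc2} consists of six homogeneous
linear equations for the seven coefficients. A non-zero solution is an
eigenfunction. Disjoint pairs of cells give infinitely many orthogonal ones.
\end{proof}

The idea of using two adjacent cells is taken from~\cite{BHJ}, where it is
applied to the hexagonal lattice.

\section{Reduction to the discrete magnetic Laplacian}\label{sec-red}

The solution $v(t;z)=u_1(l;z)u_2(t;z)-u_2(l;z)u_1(t;z)$ of~\eqref{eq-ode}
has the boundary values
\[
v(0)=u_1(l),\qquad v'(0)=-u_2(l),\qquad v(l)=0,\qquad v'(l)=-1.
\]
Define an entire family of bounded operators $F(z):\HH\to\GG$ by
\[
F(z)f=\int_0^l\big(v(t;z)J_0^*+u_1(t;z)J_1^*\big)f(t)\,dt.
\]

\begin{prop}\label{prop-green}
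For all $z\in\CC$ and $\phi\in\dom\Lambda$,
\begin{equation}\label{eq-green}
F(z)(\Lambda-z)\phi=\big(\eta(z)-M\big)\Gamma\phi.
\end{equation}
\end{prop}

\begin{proof}
Put $f=(\Lambda-z)\phi$ and $g=\Gamma\phi$. For any solution $w$
of~\eqref{eq-ode}, Green's formula reads
$\int_0^lwf\,dt=[w'\phi-w\phi']_0^l$. Together with~\eqref{eq-bc1} it gives
\begin{align*}
\int_0^l vf\,dt&=u_2(l)J_0g-J_1g+u_1(l)\phi'(0),\\
\int_0^l u_1f\,dt&=u_1'(l)J_1g-J_0g-u_1(l)\phi'(l).
\end{align*}
Apply $J_0^*$ to the first line and $J_1^*$ to the second, add them, and use
\eqref{eq-JJ} and~\eqref{eq-bc2}.
\end{proof}

Everything we need about the relation between $\Lambda$ and $M$ is a consequence
of this identity.

\begin{prop}\label{prop-red}
The spectra of $\Lambda$ and $M$ are related as follows.
\begin{enumerate}
\item[(A)] If $z\in\CC$ and $\eta(z)\in\spec M$, then $z\in\spec\Lambda$.
\item[(B)] If $K\subset\RR\setminus\Sigma_0$ is compact and
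$E_M\big(\eta(K)\big)=0$, then $E_\Lambda(K)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) Let $z\notin\spec\Lambda$. Then $u_1(l;z)\ne0$ by
proposition~\ref{prop-dir}(B), so $u_1$ and $v$ are linearly independent. Choose
$h\in L^2[0,l]$ with $\int vh\,dt=1$ and $\int u_1h\,dt=0$. Then
$F(z)(hJ_0g)=\rho g$ for all $g\in\GG$, so $F(z)$ is surjective. Since
$\Lambda-z$ is surjective too, \eqref{eq-green} shows that $\eta(z)-M$ is
surjective. As $M$ is self-adjoint, this means that $\eta(z)\notin\spec M$.

(B) Suppose that $\LL=\ran E_\Lambda(K)$ is non-zero. It lies in $\dom\Lambda$,
and the restrictions $T=\Lambda|_\LL$ and $G=\Gamma|_\LL$ are bounded. The
operator $T$ is self-adjoint in $\LL$, with $\spec T\subset K$. For $|z|>\|T\|$,
\eqref{eq-green} gives
\[
F(z)|_\LL=\big(\eta(z)-M\big)\,G\,(T-z)^{-1}.
\]
Integrate over a large circle. The left-hand side is entire and contributes
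nothing, so Cauchy's formula yields
\begin{equation}\label{eq-int}
G\,\eta(T)=MG.
\end{equation}
Hence $G\,p(\eta(T))=p(M)\,G$ for all polynomials $p$. By the spectral theorem
the same holds for all bounded Borel functions $p$. Take for $p$ the indicator
function of $\eta(K)$. Then $p(\eta(T))$ is the identity and $p(M)=0$, so $G=0$.

Thus the functions in $\LL$ vanish at all vertices. They belong to
$\dom\Lambda_0$, and $T\phi=\Lambda_0\phi$ for $\phi\in\LL$. For $\lambda\in K$
we obtain
\[
\|(T-\lambda)\phi\|\ge\dist(\lambda,\Sigma_0)\,\|\phi\|,\qquad\phi\in\LL,
\]
so $\lambda\notin\spec T$. The spectrum of $T$ is therefore empty, which is
impossible.
\end{proof}

\begin{rem}
In the language of~\cite{BGP,P06}, $F(z)=u_1(l;z)\gamma(\bar z)^*$, where $\gamma$
is Krein's $\gamma$-field, and outside $\Sigma_0$ the identity~\eqref{eq-green}
is a case of the abstract Green formula. A relation of the form~\eqref{eq-int}
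is also implicit in the unitary map constructed in~\cite{P13}. The saving here
comes from deriving \eqref{eq-int} first, by the Cayley--Hamilton argument, so
that the resolvent of $\Lambda$ never has to be computed.
\end{rem}

\section{Spectral analysis}

The substitution $g_{m,n}=e^{-i\pi mn\theta}h_{m,n}$, followed by the Fourier
transform $h_m(x)=\sum_nh_{m,n}e^{2\pi inx}$, turns $X$ into the shift in $m$ and
$Y$ into multiplication by $e^{-2\pi i(x+m\theta)}$. Therefore $M$ is unitarily
equivalent to the direct integral over $x\in\RR/\ZZ$ of the almost Mathieu
operators
\[
(H_xh)_m=h_{m+1}+h_{m-1}+2\beta^2\cos\big(2\pi(x+m\theta)\big)h_m,
\qquad h\in\ell^2(\ZZ).
\]
For irrational $\theta$ the spectrum of $H_x$ does not depend on $x$, and so
equals $\spec M$. We quote the following results.

\begin{prop}\label{prop-amo}
Let $\theta$ be irrational and $\beta\ne0$.
\begin{enumerate}
\item[(A)] {\rm(Avila and Jitomirskaya \cite[Main Theorem]{AJ})}
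The set $\spec H_x$ is a Cantor set.
\item[(B)] {\rm(Last~\cite{last}; Avila and Krikorian \cite[Theorem~1.5]{AK})}
If $\beta^2=1$, then $\spec H_x$ has Lebesgue measure zero.
\end{enumerate}
\end{prop}

The other properties of $M$ that we need are known~\cite{shub,BZ} and have short
proofs, which we include. The argument for (A) is Pastur's~\cite{pas}.

\begin{prop}\label{prop-M}
The operator $M$ has the following properties.
\begin{enumerate}
\item[(A)] It has no eigenvalues. Hence $\spec M$ has no isolated points.
\item[(B)] For rational $\theta$ it is purely absolutely continuous, and
$\spec M$ is a finite union of compact intervals.
\item[(C)] For $\theta\notin\ZZ$ one has $\spec M\subset(-2\rho,2\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) Fix $\lambda\in\RR$ and let $p_m(x)$ be the diagonal entries of
$E_{H_x}(\{\lambda\})$. Since $H_{x+\theta}$ is a shift of $H_x$, we have
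$p_m(x)=p_0(x+m\theta)$, so $\int p_m\,dx$ does not depend on $m$. On the other
hand, $\sum_mp_m(x)=\dim\ker(H_x-\lambda)\le2$. Hence all $p_m$ vanish almost
everywhere, and $E_M(\{\lambda\})=0$.

(B) Let $q$ be the denominator of $\theta$. Then $H_x$ is $q$-periodic, and a
second Fourier transform decomposes $M$ into Hermitian $q\times q$ matrices
$H_{x,y}$ depending continuously on $(x,y)\in[0,1]^2$. Here $H_{x,y}$ is the
action of $H_x$ on the sequences with $h_{m+q}=e^{2\pi iy}h_m$. The spectrum of
$M$ is the union of the ranges of the $q$ ordered eigenvalues, and each range is
a compact interval. The eigenvalues of $H_{x,y}$ solve
$d_x(\lambda)=2\cos2\pi y$, where the polynomial $d_x$ is the trace of the
transfer matrix over one period. If $N\subset\RR$ is a Borel null set, then
$d_x(N)$ is null. So for each $x$ and almost all $y$ the matrix $H_{x,y}$ has no
eigenvalue in $N$, and $E_M(N)=0$ by Fubini's theorem.

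(C) We have $2\rho\mp M=(1\mp X)^*(1\mp X)+\beta^2(1\mp Y)^*(1\mp Y)$. If
$\pm2\rho\in\spec M$, there are thus unit vectors $g_j$ with $Xg_j\mp g_j\to0$
and $Yg_j\mp g_j\to0$. Then $XYg_j-g_j\to0$ and $YXg_j-g_j\to0$, which forces
$e^{2\pi i\theta}=1$.
\end{proof}

We can now prove the theorem of~\cite{BGP}.

\begin{theorem}\label{thm}
One has
\[
\spec\Lambda=\Sigma_0\cup\Sigma,\qquad\Sigma_0=\spec D,\qquad
\Sigma=\eta^{-1}(\spec M).
\]
Moreover:
\begin{enumerate}
\item[(A)] The point spectrum is $\Sigma_0$, and there is no discrete spectrum.
\item[(B)] Every segment $[\mu_k,\mu_{k+1}]$ meets $\Sigma$.
\item[(C)] If $\theta$ is rational, there is no singular continuous spectrum and
the absolutely continuous spectrum is $\Sigma$. This set is a locally finite
union of non-degenerate closed intervals.
\item[(D)] If $\theta$ is irrational, the spectrum is infinitely degenerate. The
set $\Sigma$ is closed, nowhere dense and has no isolated points, and each
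$\Sigma\cap(\mu_k,\mu_{k+1})$ is a Cantor set. If also $\beta^2=1$, there is no
absolutely continuous spectrum and the singular continuous spectrum is $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the preimage $\Sigma$ in $\CC$. It is closed, and by
proposition~\ref{prop-red}(A) it lies in $\spec\Lambda$, so it is in fact real.
Also $\Sigma_0\subset\spec\Lambda$ by proposition~\ref{prop-dir}(B). A real point
outside $\Sigma_0\cup\Sigma$ has a compact neighbourhood $K\subset\RR$ disjoint
from this set, and $E_\Lambda(K)=0$ by proposition~\ref{prop-red}(B). This proves
the formula for the spectrum.

The non-constant entire function $\eta$ is an open map of $\CC$, and $\spec M$
has no isolated points. Hence $\Sigma$ has no isolated points, whatever the flux.
Let $\Lambda_c$ be the part of $\Lambda$ in
$\ran E_\Lambda(\RR\setminus\Sigma_0)$. Its spectrum is the closure of
$\Sigma\setminus\Sigma_0$. Since $\Sigma_0$ has no accumulation points, it
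follows that
\begin{equation}\label{eq-cont}
\spec\Lambda_c=\Sigma.
\end{equation}

(A) Proposition~\ref{prop-red}(B) for one-point sets $K$, together with
proposition~\ref{prop-M}(A), excludes eigenvalues outside $\Sigma_0$. The points
of $\Sigma_0$ are eigenvalues of infinite multiplicity by
proposition~\ref{prop-dir}(B). In particular, $\Lambda_c$ is the continuous part
of $\Lambda$.

(B) By proposition~\ref{prop-dir}(A), the image of $[\mu_k,\mu_{k+1}]$ under
$\eta$ covers $[-2\rho,2\rho]$, which contains $\spec M$.

(C) If $K\subset\RR\setminus\Sigma_0$ is a compact null set, then $\eta(K)$ is
null, and propositions~\ref{prop-M}(B) and~\ref{prop-red}(B) give
$E_\Lambda(K)=0$. By the inner regularity of spectral measures, $\Lambda_c$ is
purely absolutely continuous, and \eqref{eq-cont} identifies its spectrum. The
function $\eta$ maps the boundary of $\Sigma$ in $\RR$ into the finite boundary
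of $\spec M$. A bounded interval thus contains only finitely many boundary points
of $\Sigma$. As $\Sigma$ has no isolated points, it has the stated band
structure.

(D) The degeneracy is proposition~\ref{prop-mult}. The function $\eta$ maps
non-degenerate intervals to non-degenerate intervals, so $\Sigma$ is nowhere
dense by proposition~\ref{prop-amo}(A). No $\mu_k$ belongs to $\Sigma$, by
propositions~\ref{prop-dir}(A) and~\ref{prop-M}(C). Therefore the set
$\Sigma\cap(\mu_k,\mu_{k+1})=\Sigma\cap[\mu_k,\mu_{k+1}]$ is compact, non-empty,
nowhere dense and without isolated points, so it is a Cantor set.

Finally, let $\beta^2=1$. Away from the countably many zeros of $\eta'$, the
function $\eta$ is a local diffeomorphism of $\RR$. Hence $\Sigma$ is a null set
by proposition~\ref{prop-amo}(B). In view of~\eqref{eq-cont} and (A),
$\Lambda_c$ is purely singular continuous with spectrum $\Sigma$.
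\end{proof}

The argument also gives the statement of~\cite{BGP} on gaps in a non-trivial
field.

\begin{corol}
If $\theta\notin\ZZ$, every $\mu_k$ is isolated in $\spec\Lambda$, and the
spectrum has infinitely many gaps.
\end{corol}

\begin{proof}
By propositions~\ref{prop-dir}(A) and~\ref{prop-M}(C), the closed set $\Sigma$
contains no $\mu_k$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop-amo} enters only in part (D) of theorem~\ref{thm}, and no
proof of that part can avoid the Ten Martini theorem. Indeed, for $V=0$ and
$\alpha=0$ the function $\eta(z)=2\rho\cos(l\sqrt z)$ is a homeomorphism of
$[\mu_0,\mu_1]$ onto $[-2\rho,2\rho]$, so (D) implies
proposition~\ref{prop-amo}(A).

Section~\ref{sec-red} uses the square lattice only through the
relations~\eqref{eq-JJ} and the inclusion $\Sigma_0\subset\spec\Lambda$.
Proposition~\ref{prop-red}, with $z\notin\Sigma_0$ assumed in (A), therefore
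holds for any bounded operators $J_0,J_1$ with $J_0^*J_0=J_1^*J_1=\rho>0$ and for
$M=J_0^*J_1+J_1^*J_0$. This covers, for example, the lattice $\ZZ^d$ with
arbitrary magnetic phases on the edges. The unitary equivalence
of~\cite{P12,P13} is a stronger statement than proposition~\ref{prop-red}. It is
not needed for theorem~\ref{thm}, and we have not reproved it.

\end{document}
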